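\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\pvar}{p\text{-var}}
\newcommand{\qvar}{q\text{-var}}

\begin{document}

\title{A Note on Approximating Rough Paths\\ without Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Victoir proved that every continuous path of finite $p$-variation in
a free nilpotent group is a uniform limit of lifts of smooth paths, with
uniform $p$-variation bounds, and likewise for H\"older and modulus norms. We
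give a short, self-contained proof that uses neither Chow's theorem nor the
Carnot--Carath\'eodory metric. The path is tracked by rescaled copies of
finitely many fixed polygons, which are found by compactness.

One construction and one inequality cover all exponents and all admissible
moduli. The same inequality gives the Ciesielski and Wiener type
characterizations of geometric rough paths in a few lines each.
\end{abstract}

\section*{Introduction}

Lyons' theory \cite{Ly} gives a meaning to the equation
\begin{equation*}
dy_t=f(y_t)\,dx_t
\end{equation*}
for an irregular signal $x$ in a vector space $V$, provided that $x$ comes
with a lift of finite $p$-variation to the free nilpotent group $G^{[p]}(V)$.
Continuous group valued paths of finite $p$-variation are now called weak
geometric $p$-rough paths. Smooth signals have a canonical lift, and the
$p$-variation limits of such lifts are the geometric $p$-rough paths
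\cite{LQ}. The two classes differ. However, Friz and Victoir \cite{FV} showed
that, in finite dimension, every weak geometric rough path is a uniform limit
of lifts of smooth paths that stay bounded in $p$-variation. They proved the
same for a class of modulus norms containing the H\"older norms.

Their proof joins sampled values of the path by almost geodesics. The
simplest version we know is in their book \cite[Section 5.2 and Proposition
8.12]{FVbook}, where true geodesics give Lipschitz approximations. The
geodesic method also underlies the extension to Hilbert spaces in \cite{GNS},
and the book's version is the one invoked in recent work such as \cite{MPS}.
Both versions have to hit prescribed points of the group \emph{exactly}, at a
controlled cost. They therefore rest on Chow's theorem and on the comparison
between the Carnot--Carath\'eodory norm and the tensor norm
\cite[Chapter 7]{FVbook}.

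The point of this note is that no point has to be hit. It suffices to halve
the distance to the target, because the remaining error can be passed on to
the next step. For this we only need signatures of polygons to be
\emph{dense} in the group, which follows from the Lie product formulas.
Compactness then leaves finitely many polygons, so that bounds on their speed
cost nothing. Finally, we take a step each time the path has moved by $\eps$.
All the required norm bounds then follow from the single inequality
(\ref{key}), with no auxiliary control function and no time change of the
given path.

The theorems are those of \cite{FV}, and the tools are classical. The density
argument is the usual proof that a closed matrix group has a Lie algebra
\cite{Ha}. Extracting finitely many steps by compactness recalls the
\v{S}varc--Milnor lemma \cite{BH}, and passing on the error is the principle
of sigma-delta quantization \cite{DD}. Exit times are a standard device for
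$p$-variation \cite{BP,PX}; compare the greedy partitions of \cite{CLL}. Our
contribution is to combine these into a proof, which we have not found in the
literature.

\bigskip

The first two sections fix the notation and prove the density statement and
the usual interpolation lemma. The third contains the construction and the
main results, Theorems \ref{modulus} and \ref{variation}. The fourth, which is
not needed for them, treats the closure of the smooth paths. The only facts
we quote are the Baker--Campbell--Hausdorff formula and the basic properties
of signatures recalled below.

Throughout, $m\geq1$ is an integer and $p\geq1$ is real. The constants $L$ and
$C$ keep their values and depend only on $V$ and $m$.

\section{Algebraic Preliminaries}

\subsection{Free Nilpotent Groups}

Let $V$ be a finite dimensional real vector space. We give it a Euclidean
norm $|\cdot|$, and its tensor powers the induced Euclidean norms. Let
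$T=\bigoplus_{k=0}^mV^{\otimes k}$ be the truncated tensor algebra, with
projections $\pi_k$ and with the product written as juxtaposition. Let
$\mathfrak g\subset T$ be the Lie algebra generated by $V$, and put
$G=G^m(V)=\exp\mathfrak g$. This is a closed subset of $T$, and it is a group
by the Baker--Campbell--Hausdorff formula. The dilation $\delta_\lambda$
multiplies $V^{\otimes k}$ by $\lambda^k$; for $\lambda>0$ it is an
automorphism of $G$.

The signature of a smooth path $x:[0,1]\to V$ is
\begin{equation*}
S(x)_{s,t}=1+\sum_{k=1}^m\int_{s<u_1<\dots<u_k<t}
dx_{u_1}\otimes\dots\otimes dx_{u_k},
\end{equation*}
and its lift is the path $S(x)_t=S(x)_{0,t}$. The signature lies in $G$, is
unchanged by reparametrization, and satisfies
$S(x)_{r,s}S(x)_{s,t}=S(x)_{r,t}$ \cite{Ch}. Clearly
$S(\lambda x)=\delta_\lambda S(x)$, and a segment with increment $v$ has
signature $e^v$.

By a \emph{polygon} we mean a smooth path $[0,1]\to V$ that starts at $0$ and
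runs through finitely many segments, resting for a while at each vertex,
including the first and the last. The signatures of polygons form the subgroup
\begin{equation*}
\Gamma=\{e^{v_1}\cdots e^{v_r}:\ r\geq1,\ v_1,\dots,v_r\in V\}.
\end{equation*}

\begin{lemma}
\label{dense} $\Gamma$ is dense in $G$.
\end{lemma}

\begin{proof}
The closure $H$ of $\Gamma$ is a group. If $h_n\in H$ and
$h_n=1+z/n+o(1/n)$, then $n\log h_n\to z$, so $e^z=\lim(h_n)^n\in H$. Apply
this to
\begin{align*}
e^{a/n}e^{b/n}&=1+(a+b)/n+o(1/n),\\
e^{a/\sqrt n}e^{b/\sqrt n}e^{-a/\sqrt n}e^{-b/\sqrt n}&=1+[a,b]/n+o(1/n).
\end{align*}
It follows that $\{a\in\mathfrak g:e^{ta}\in H\text{ for all real }t\}$ is
closed under sums and brackets. This set is thus a Lie algebra containing
$V$, so it equals $\mathfrak g$.
\end{proof}

\subsection{Homogeneous Norms}

As in \cite{Ly,FV}, put
\begin{equation*}
\|g\|=\max_{1\leq k\leq m}\big(k!\,|\pi_kg|\big)^{1/k},\qquad
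d(g,h)=\|g^{-1}h\|.
\end{equation*}
Then $\|\delta_\lambda g\|=\lambda\|g\|$ for $\lambda>0$, and
$\|gh\|\leq\|g\|+\|h\|$ by the binomial theorem. Also $\|g^{-1}\|=\|g\|$ on
$G$. Indeed, the linear isometry
$v_1\otimes\dots\otimes v_k\mapsto(-1)^kv_k\otimes\dots\otimes v_1$ reverses
products, hence equals $-\mathrm{id}$ on $\mathfrak g$, hence sends $g$ to
$g^{-1}$. So $d$ is a left invariant distance on $G$. It induces the topology
inherited from $T$, and its closed balls are compact. Bounding the integrands
in the definition of $S$ gives
\begin{equation}
\|S(x)_{s,t}\|\leq\int_s^t|\dot x_u|\,du.  \label{length}
\end{equation}
The choice of homogeneous norm does not affect the theorems; see Remark
\ref{CC}.

\section{Group Valued Paths}

\subsection{$p$-Variation and Modulus Distances}

A path $Y$ in $G$ is always continuous, defined on $[0,1]$, and starts at $1$.
We write $Y_{s,t}=Y_s^{-1}Y_t$, so that $\|Y_{s,t}\|=d(Y_s,Y_t)$. A
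\emph{control} is a continuous function $\omega\geq0$ on
$\{0\leq s\leq t\leq1\}$ that vanishes on the diagonal and satisfies
$\omega(r,s)+\omega(s,t)\leq\omega(r,t)$. In particular it increases with the
interval. We use the class of controls introduced in \cite{FV}.

\begin{condition}
A control $\omega\not\equiv0$ satisfies $(H_p)$ if, for some constant $K$,
\begin{equation*}
\frac{\omega(r,u)^{1/p}}{u-r}\leq K\,\frac{\omega(s,t)^{1/p}}{t-s}
\qquad\text{whenever }r\leq s<t\leq u.
\end{equation*}
\end{condition}

Taking $[r,u]=[0,1]$ shows that $\omega(s,t)^{1/p}\geq c\,(t-s)$ for some
$c>0$. For such $\omega$, and with $(s_j)$ ranging over the subdivisions of
$[0,1]$, set
\begin{gather*}
d_\infty(Y,Z)=\sup_{s<t}d(Y_{s,t},Z_{s,t}),\qquad
d_{\omega,p}(Y,Z)=\sup_{s<t}\frac{d(Y_{s,t},Z_{s,t})}{\omega(s,t)^{1/p}},\\
d_{\pvar}(Y,Z)=\sup_{(s_j)}
\Big(\sum_jd(Y_{s_j,s_{j+1}},Z_{s_j,s_{j+1}})^p\Big)^{1/p}.
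\end{gather*}
We write $\|Y\|_{\omega,p}$ and $\|Y\|_{\pvar}$ for the distances from $Y$ to
the constant path.

\begin{definition}
$C^{\omega,p}(G)$ and $C^{\pvar}(G)$ consist of the paths for which the
corresponding norm is finite. $C^{0,\omega,p}(G)$ and $C^{0,\pvar}(G)$ are the
closures, in these spaces, of the set of lifts of smooth paths.
\end{definition}

\subsection{Interpolation}

\begin{lemma}
\label{interp} Let $Y$ and $Z^n$ be paths in $G$, and let $q>p$.

(a) If $\sup_td(Y_t,Z^n_t)\to0$, then $d_\infty(Y,Z^n)\to0$.

(b) Suppose that $Z^n\to Y$ pointwise and $\sup_n\|Z^n\|_{\omega,p}<\infty$.
Then $\|Y\|_{\omega,p}<\infty$ and $d_{\omega,q}(Y,Z^n)\to0$.

(c) Suppose that $Z^n\to Y$ pointwise and $\sup_n\|Z^n\|_{\pvar}<\infty$. Then
$\|Y\|_{\pvar}<\infty$. If the convergence is uniform, then
$d_{\qvar}(Y,Z^n)\to0$.
\end{lemma}

\begin{proof}
In (a), all the paths lie in one compact ball, on which
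$(g,h)\mapsto g^{-1}h$ is uniformly continuous. In (b) and (c), the bounds on
increments and on finite sums of increments pass to pointwise limits. In (b)
the $Z^n$ are equicontinuous, so they converge uniformly. Now use (a) and
\begin{equation*}
d(Y_{s,t},Z^n_{s,t})^q\leq d_\infty(Y,Z^n)^{q-p}
\big(\|Y_{s,t}\|+\|Z^n_{s,t}\|\big)^p,
\end{equation*}
either divided by $\omega(s,t)$ or summed over a subdivision.
\end{proof}

\section{The Spaces $C^{\pvar}(G)$ and $C^{\omega,p}(G)$}

Finitely many polygons are enough to halve any distance.

\begin{proposition}
\label{net} There is a finite set $F$ of polygons such that, whenever $\eps>0$
and $\|g\|\leq2\eps$, some $x\in F$ satisfies $d(S(\eps x)_1,g)\leq\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{dense}, the open balls of radius $1$ centred on $\Gamma$ cover
$G$. Finitely many of them cover the compact set $\{\|g\|\leq2\}$. This is the
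case $\eps=1$, and dilation gives the others.
\end{proof}

Let $L$ be the largest speed of a polygon in $F$, and put $C=2L+4$.

Given a path $Y$ and $\eps>0$, set $t_0=0$ and let $t_{i+1}$ be the first time
$t>t_i$ at which $\|Y_{t_i,t}\|=\eps$, as long as there is one. By uniform
continuity this stops at some $t_N\leq1$, with $N\geq0$. We call the intervals
$[t_i,t_{i+1}]$, $0\leq i<N$, \emph{cells}. Let $\tau$ be the function with
$\tau(t_i)=i$ that is affine on each cell and constant on $[t_N,1]$.

\begin{proposition}
\label{track} There is a smooth path $y^\eps$ in $V$ whose lift $Z^\eps$
satisfies $d(Y_t,Z^\eps_t)\leq(L+2)\eps$ for all $t$, and
\begin{equation}
\|Z^\eps_{s,t}\|\leq\|Y_{s,t}\|+C\eps\min\{1,\tau(t)-\tau(s)\}
\qquad\text{for all }s<t.  \label{key}
\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript and build $y$ cell by cell from $y_0=0$, keeping
$d(Z_{t_i},Y_{t_i})\leq\eps$. If this holds at $t_i$, then
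$g=Z_{t_i}^{-1}Y_{t_{i+1}}$ has norm at most $2\eps$. Take the $x\in F$ given
by Proposition \ref{net} and put
\begin{equation*}
y_t=y_{t_i}+\eps\,x_{\tau(t)-i},\qquad t\in[t_i,t_{i+1}].
\end{equation*}
By left invariance, $d(Z_{t_{i+1}},Y_{t_{i+1}})=d(S(\eps x)_1,g)\leq\eps$.
After $t_N$, keep $y$ constant. The path $y$ is smooth because it is constant
near each $t_i$. By (\ref{length}),
\begin{equation}
\|Z_{s,t}\|\leq L\eps\,(\tau(t)-\tau(s)).  \label{speed}
\end{equation}
If $t_i$ is the last of our times with $t_i\leq t$, then
\begin{equation*}
d(Y_t,Z_t)\leq\|Y_{t_i,t}\|+d(Y_{t_i},Z_{t_i})+\|Z_{t_i,t}\|\leq(L+2)\eps.
\end{equation*}
The triangle inequality now gives $\|Z_{s,t}\|\leq\|Y_{s,t}\|+C\eps$.
Together with (\ref{speed}), this is (\ref{key}).
\end{proof}

\begin{theorem}
\label{modulus} Let $\omega$ satisfy $(H_p)$. A path $Y$ lies in
$C^{\omega,p}(G)$ if and only if it is the pointwise limit of lifts $S(y^n)$
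of smooth paths with $\sup_n\|S(y^n)\|_{\omega,p}<\infty$. Any such sequence
converges to $Y$ in $d_{\omega,q}$ for every $q>p$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{interp} and Proposition \ref{track}, we only have to
bound $\|Z^\eps\|_{\omega,p}$ independently of $\eps$ when
$Y\in C^{\omega,p}(G)$. Let
\begin{equation*}
\eta_\eps=\max_{i<N}\frac{\eps}{\omega(t_i,t_{i+1})^{1/p}},
\end{equation*}
with $\eta_\eps=0$ if $N=0$. Since $\eps=\|Y_{t_i,t_{i+1}}\|$, we have
$\eta_\eps\leq\|Y\|_{\omega,p}$. For $[s,t]$ inside a cell, $(H_p)$ gives
\begin{equation*}
\eps\,(\tau(t)-\tau(s))=\eps\,\frac{t-s}{t_{i+1}-t_i}
\leq K\eta_\eps\,\omega(s,t)^{1/p}.
\end{equation*}
An arbitrary $[s,t]$ either contains a whole cell or overlaps at most two.
Apply the last bound to that cell, or to the overlaps. In either case
\begin{equation}
\eps\min\{1,\tau(t)-\tau(s)\}\leq2K\eta_\eps\,\omega(s,t)^{1/p}.
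\label{errmod}
\end{equation}
By (\ref{key}), $\|Z^\eps\|_{\omega,p}\leq(1+2CK)\|Y\|_{\omega,p}$.
\end{proof}

\begin{corollary}
A path in $G$ is $1/p$-H\"older if and only if it is the pointwise limit of
lifts of smooth paths with uniformly bounded $1/p$-H\"older norms. These lifts
then converge in the $\alpha$-H\"older distance for every $0<\alpha<1/p$.
\end{corollary}

\begin{proof}
The control $\omega(s,t)=t-s$ satisfies $(H_p)$ with $K=1$.
\end{proof}

\begin{theorem}
\label{variation} A path $Y$ lies in $C^{\pvar}(G)$ if and only if it is the
pointwise limit of lifts $S(y^n)$ of smooth paths with
$\sup_n\|S(y^n)\|_{\pvar}<\infty$. The sequence can be chosen to converge
uniformly, and it then converges in $d_{\qvar}$ for every $q>p$.
\end{theorem}

\begin{proof}
Again we only have to bound $\|Z^\eps\|_{\pvar}$. Since $\min\{1,a\}^p\leq a$
for $a\geq0$, every subdivision $(s_j)$ satisfies
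\begin{equation}
\sum_j\min\{1,\tau(s_{j+1})-\tau(s_j)\}^p\leq\tau(1)-\tau(0)=N.
\label{errvar}
\end{equation}
Moreover $N\eps^p=\sum_{i<N}\|Y_{t_i,t_{i+1}}\|^p\leq\|Y\|_{\pvar}^p$. By
(\ref{key}) and Minkowski's inequality,
\begin{equation*}
\|Z^\eps\|_{\pvar}\leq\|Y\|_{\pvar}+C\eps N^{1/p}\leq(1+C)\|Y\|_{\pvar},
\end{equation*}
as required.
\end{proof}

\begin{remark}
\label{CC} \upshape
The theorems hold for any homogeneous norm equivalent to $\|\cdot\|$. By
compactness of $\{\|g\|=1\}$, this includes every continuous one. It also
includes the Carnot--Carath\'eodory norm $\|g\|_{CC}$, the infimum of the
lengths of smooth paths with signature $g$. This is classical and was not used
above. It also follows from Proposition \ref{net}, by the iteration familiar
from the open mapping theorem.

Let $g_0=g$ and $r=\|g\|>0$. Choose successively $x^n\in F$ so that
$g_n=S(2^{-n}rx^n)_1^{-1}g_{n-1}$ has norm at most $2^{-n}r$. Concatenate the
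paths $2^{-n}rx^n$, running the $n$th on $[1-\frac1n,1-\frac1{n+1}]$. As $F$
is finite, the $k$th derivative on that interval is $O(2^{-n}n^{2k})$. We thus
get a smooth path on $[0,1]$ with length at most $Lr$ and signature
$\lim g\,g_n^{-1}=g$. With (\ref{length}), this gives
$\|g\|\leq\|g\|_{CC}\leq L\|g\|$.
\end{remark}

\section{The Spaces $C^{0,\pvar}(G)$ and $C^{0,\omega,p}(G)$}

The characterizations of these spaces in \cite{FV} come from the same paths
$Z^\eps$. We use $d_\infty(Y,Z^\eps)\to0$ on long intervals. On short ones we
use the following consequence of (\ref{key}):
\begin{equation}
d(Y_{s,t},Z^\eps_{s,t})\leq2\|Y_{s,t}\|+C\eps\min\{1,\tau(t)-\tau(s)\}.
\label{short}
\end{equation}
For the converses we note that, by (\ref{length}), every smooth $x$ satisfies
\begin{equation}
\|Y_{s,t}\|\leq d(Y_{s,t},S(x)_{s,t})+|\dot x|_\infty(t-s).  \label{nec}
\end{equation}

\subsection{A Ciesielski Type Characterization}

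\begin{theorem}
Let $\omega$ satisfy $(H_p)$, and assume that $(t-s)/\omega(s,t)^{1/p}\to0$
uniformly as $t-s\to0$. A path $Y\in C^{\omega,p}(G)$ lies in
$C^{0,\omega,p}(G)$ if and only if
\begin{equation*}
\theta(\delta):=\sup_{0<t-s\leq\delta}\frac{\|Y_{s,t}\|}{\omega(s,t)^{1/p}}
\longrightarrow0\qquad\text{as }\delta\to0.
\end{equation*}
\end{theorem}

\begin{proof}
By (\ref{nec}), $\lim_{\delta\to0}\theta(\delta)\leq d_{\omega,p}(Y,S(x))$ for
every smooth $x$, so the condition is necessary. Conversely, fix $\delta>0$
and call an interval long if its length exceeds $\delta$. On long intervals
$\omega^{1/p}\geq c\delta$. Hence
$\eta_\eps\leq\max\{\theta(\delta),\eps/(c\delta)\}$ and, by (\ref{short}) and
(\ref{errmod}),
\begin{equation*}
d_{\omega,p}(Y,Z^\eps)\leq2\theta(\delta)+2CK\eta_\eps
+\frac{d_\infty(Y,Z^\eps)}{c\delta}.
\end{equation*}
Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

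\subsection{A Wiener Type Characterization}

Let $W(\delta)^p$ be the supremum of $\sum_j\|Y_{s_j,s_{j+1}}\|^p$ over
subdivisions of mesh at most $\delta$. Refining does not increase the mesh, so
the supremum is unchanged if each term is replaced by the $p$th power of the
$p$-variation of $Y$ on $[s_j,s_{j+1}]$. That is the form used in \cite{FV}.

\begin{theorem}
Let $p>1$. A path $Y\in C^{\pvar}(G)$ lies in $C^{0,\pvar}(G)$ if and only if
$W(\delta)\to0$ as $\delta\to0$.
\end{theorem}

\begin{proof}
By (\ref{nec}),
$W(\delta)\leq d_{\pvar}(Y,S(x))+|\dot x|_\infty\delta^{1-1/p}$ for every
smooth $x$, so the condition is necessary. Conversely, a subdivision has at
most $1/\delta$ intervals longer than $\delta$, and its other intervals belong
to a subdivision of mesh at most $\delta$. Hence
$N\eps^p\leq W(\delta)^p+\eps^p/\delta$ and, by (\ref{short}) and
(\ref{errvar}),
\begin{equation*}
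d_{\pvar}(Y,Z^\eps)\leq2W(\delta)+C\eps N^{1/p}
+\delta^{-1/p}d_\infty(Y,Z^\eps).
\end{equation*}
Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Conclusion}

The approximation theorem of Friz and Victoir needs three properties of $G$:
the elements $e^v$ generate a dense subgroup, balls are compact, and there are
dilations. Chow's theorem for $G$ and the comparison of norms, which are
inputs to the geodesic proof, come out as by-products. The paths $y^\eps$ do
not depend on $p$ or $\omega$, and each is made of translates of the polygons
in $\eps F$. Unlike geodesic approximations, their lifts need not pass through
sampled values of $Y$, and the constant $C$ is not explicit. The theorems
require neither.

\end{document}
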